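# Stability of harmonic and conformally invariant extensions with optimal dependence on the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Peteranderl and Read proved quantitative versions of the Hang–Wang–Yan inequality and its dual, with constants obtained by compactness. We show that both best constants lie between $10^{-4}/d$ and $6/d$ for every $d\ge3$. For the whole family of conformally invariant extensions $L^p\to L^q$ studied by Gluck and by Yang and Zhang, we show that the best stability constants have order exactly $1/p-1/q$, uniformly in the dimension, as long as $q$ stays bounded.

## 1. Introduction

### Setting

Let $d\ge3$ and $n=d-1$. Let $B\subset\mathbb R^d$ be the unit ball and $\mu$ the uniform probability measure on $\partial B$. Functions are real-valued, and $r'$ is the exponent conjugate to $r$. Call $(p,q)$ *admissible* if $1<p<\infty$ and $\max\{p,p'\}<q<\infty$. Put $\theta=1/p-1/q$ and
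$$Wu(x)=\int\Big(\frac{1-|x|^2}{|x-\omega|^2}\Big)^{n/p'}u(\omega)\,d\mu(\omega),\qquad \varphi=W1,\qquad Qu=\frac{Wu}{\varphi}.$$
Let $\nu$ be the probability measure on $B$ proportional to $\varphi^q(1-|x|^2)^{-d}dx$. It is well defined because $\varphi=O\big((1-|x|)^{n/\max\{p,p'\}}\log\frac2{1-|x|}\big)$. Norms on the sphere and the ball are taken with respect to $\mu$ and $\nu$, and $S$ is the adjoint of $Q$. Both operators preserve positivity, constants and integrals, by rotation invariance.

We study the sharp inequalities
$$\|Qu\|_q\le\|u\|_p,\qquad \|Sv\|_{p'}\le\|v\|_{q'}.\tag{1}$$
A Möbius transformation $\Psi$ of $B$ acts by
$$(u)_\Psi=|\Psi'|^{n/p}\,u\circ\Psi,\qquad [v]_\Psi=(\varphi\circ\Psi/\varphi)^{q-1}\,v\circ\Psi,$$
where $|\Psi'|$ is its conformal factor. A change of variables gives $W(u)_\Psi=(Wu)\circ\Psi$. Hence the norms in (1) and the pairing $\int v\,Qu\,d\nu$ are invariant.

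### Previous results

In the *harmonic case* $p=\frac{2(d-1)}{d-2}$, $q=\frac{2d}{d-2}$, the operator $Q$ is the harmonic extension, $\nu$ is uniform and $\theta=1/(pd)$. Here (1) is due to Hang, Wang and Yan [HWY]. Frank, Peteranderl and Read [FPR, Theorems 1.3 and 1.4] proved that
$$1-\frac{\|Qu\|_q^p}{\|u\|_p^p}\ge c_d\inf_{\lambda\in\mathbb R,\Psi}\Big(\|1-\lambda(u)_\Psi\|_p^p+\|1-\lambda(u)_\Psi\|_2^2\Big),\tag{2}$$
$$1-\frac{\|Sv\|_{p'}^{q'}}{\|v\|_{q'}^{q'}}\ge c_d^*\inf_{\lambda\in\mathbb R,\Psi}\|1-\lambda[v]_\Psi\|_{q'}^2\tag{3}$$
for some $c_d,c_d^*>0$. The exponents are those found by Figalli and Zhang [FZ] for the $p$-Sobolev inequality.

Following work of Chen [C] and of Dou and Zhu [DZ], among others, Gluck [G] found the sharp inequalities for the kernels $(1-|x|^2)^\beta|x-\omega|^{\alpha-d}$. These are (1) with $p'=\frac{2n}{d-\alpha}$ and $q=\frac{2d}{d-\alpha-2\beta}$, and all his parameters give admissible pairs. Yang and Zhang [YZ] extended (2) and (3) to this family. For $p<2$ their remainder in (2) is $\|1-\lambda(u)_\Psi\|_p^2$.

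Both [FPR] and [YZ] use concentration compactness, which gives no quantitative lower bound for the constants. The optimal dependence on the dimension is known for the Sobolev inequality [DEFFL], the Hardy–Littlewood–Sobolev inequality [CLT] and the $p$-Sobolev inequality [ZZ]. To my knowledge it was open for (1).

### New results

**Theorem 1.** *For every $d\ge3$, the best constants in (2) and (3) satisfy*
$$\frac{10^{-4}}{d}\le c_d\le\frac6d,\qquad \frac{10^{-4}}{d}\le c_d^*\le\frac6d .$$

For the general family we use one notion of distance for all exponents. Write $t^{\langle r\rangle}=|t|^r\operatorname{sgn}t$. For $\|u\|_p=\|v\|_{q'}=1$ define
$$\delta(u)=1-\|Qu\|_q,\qquad \operatorname{dist}(u)=\inf_{\Psi,\pm}\big\|(u)_\Psi^{\langle p/2\rangle}\pm1\big\|_2,$$
$$\delta_*(v)=1-\|Sv\|_{p'},\qquad \operatorname{dist}_*(v)=\inf_{\Psi,\pm}\big\|[v]_\Psi^{\langle q'/2\rangle}\pm1\big\|_2 .$$
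Extend these quantities to be homogeneous of degree $0$. Both distances are at most $\sqrt2$. Let $\kappa,\kappa_*$ be the best constants in
$$\delta(u)\ge\kappa\operatorname{dist}(u)^2,\qquad \delta_*(v)\ge\kappa_*\operatorname{dist}_*(v)^2.\tag{4}$$

**Theorem 2.** *For every $R>2$ there is $c(R)>0$ such that, for all $d\ge3$ and all admissible $(p,q)$ with $q\le R$,*
$$c(R)\Big(\frac1p-\frac1q\Big)\le\kappa,\ \kappa_*\le\frac65\Big(\frac1p-\frac1q\Big).$$

By Lemma 3(b) below, Theorem 2 implies both main theorems of [YZ], now with constants independent of $d$ in our normalization. The constant $c(R)$ is effective, but I have not evaluated it. Lemma 5 shows that the two estimates in (4) follow from each other by duality. Such an equivalence was doubted for (2) and (3) in [FPR, Section 1.1, Remark (e)].

### Method

In the harmonic case the substitution $f=(Qu)^{p/2}$ turns the deficit into the deficit of a Sobolev inequality in a Hilbert space. In the general case we combine a uniform spectral gap with a decomposition of $t^p$ into convex pieces.

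Several ideas are borrowed. Cutting a perturbation at fixed heights comes from [DEFFL]. Passing from local to global estimates along a symmetrization path comes from [Chr, DEFFL]. Paths of polarizations and a two-bubble upper bound also appear in [ZZ]. We obtain orthogonality conditions by maximizing an overlap, as in [FZ, FPR].

## 2. General reductions

**Lemma 3.** *Let $r>1$.*

*(a) For $x,y\ge0$,*
$$\frac{(x^{r/2}-y^{r'/2})^2}{\max\{r,r'\}}\le\frac{x^r}r+\frac{y^{r'}}{r'}-xy\le\frac{(x^{r/2}-y^{r'/2})^2}{\min\{r,r'\}}.$$

*(b) Let $\|f\|_r=1$ on a probability space, and let $g=f^{\langle r/2\rangle}$. If $r\ge2$, then $\|f-1\|_r^r+\|f-1\|_2^2\le2^{r-1}\|g-1\|_2^2$. If $r\le2$, then $\|f-1\|_r\le\frac2r\|g-1\|_2$.*

*Proof.* Part (a) is due to Aldaz [A]. For $a,b>0$, the function $\tau a+(1-\tau)b-a^\tau b^{1-\tau}$ is concave in $\tau$, vanishes at $0$ and $1$, and equals $\frac12(\sqrt a-\sqrt b)^2$ at $\frac12$. This gives both bounds.

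(b) Let $r\ge2$. For $t\ge0$, both $|t-1|^r$ and $|t-1|^2$ are at most $(t^{r/2}-1)^2$. For $t<0$, both are at most $2^{r-2}(1+|t|^{r/2})^2$.

If $r\le2$, put $g_\tau=1+\tau(g-1)$, so that $\|g_\tau\|_2\le1$ for $\tau\in[0,1]$. Apply Hölder's inequality to $f-1=\frac2r\int_0^1|g_\tau|^{2/r-1}(g-1)\,d\tau$. ∎

The projection onto the unit ball of $L^2$ is 1-Lipschitz. Hence
$$\operatorname{dist}(u)\le\inf_\Psi\|(u)_\Psi^{p/2}-1\|_2\qquad\text{if }u\ge0\text{ and }\|u\|_p\ge1.\tag{5}$$

**Lemma 4.** *The inequalities (1) hold for all admissible pairs. For $0\le\delta<1$, the set $\mathcal K_\delta=\{u\ge0:\|u\|_p=1,\ \delta(u)\le\delta\}$ is connected in $L^p$.*

*Proof.* Stereographic projection gives an isometry $u\mapsto F$ onto $L^p(\mathbb R^n)$, which sends $1$ to a symmetric decreasing function. In the half-space model,
$$\|Qu\|_q^q=\text{const}\int_0^\infty\|k_t*F\|_{L^q(\mathbb R^n)}^q\,\frac{dt}{t^d},\qquad k_t(\xi)=\Big(\frac t{t^2+|\xi|^2}\Big)^{n/p'}.$$

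Let $F\ge0$ and let $H$ be a half-space. The polarization $F^H$ puts the larger of the values of $F$ at two mirror points in $H$ and the smaller outside. Polarization preserves the $L^p$ norm and is an $L^p$ contraction. It preserves the sum of the values of $k_t*F$ at two mirror points and does not decrease their maximum. Thus it does not decrease $\|Qu\|_q$. By Riesz's rearrangement inequality, neither does the symmetric decreasing rearrangement $F^*$.

We use two classical facts about nonnegative $L^p$ functions.

* $F^*$ is an $L^p$ limit of iterated polarizations of $F$ [BS].
* Alternating a suitable fixed $90^\circ$ rotation of the sphere with the rearrangement $F\mapsto F^*$ gives a sequence $u_j$ that converges in $L^p$ to the constant $\|u\|_p$ ([CL]; [LL, Theorem 4.6]).

If $u\ge0$ is bounded, then $u_j\le\|u\|_\infty$, so $\|Qu\|_q\le\|Qu_j\|_q\le\|u_j\|_q\to\|u\|_p$. Monotone convergence, the bound $|Qu|\le Q|u|$ and duality give (1). In particular $\mathcal K_\delta$ is closed.

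Let $\mathcal C$ be a connected component of $\mathcal K_\delta$, and let $F\in\mathcal C$. For a unit vector $e$ put $H_\tau=\{\xi\cdot e<\tau\}$. The path $\tau\mapsto F^{H_\tau}$ lies in $\mathcal K_\delta$. It is continuous and tends to $F$ as $\tau\to\infty$: this is clear for $F\in C_c$, and follows in general from the contraction property.

So $\mathcal C$ is invariant under polarizations. Being closed, it is invariant under rearrangement. It is also invariant under the connected group $SO(d)$. Hence every component contains $1$. ∎

**Lemma 5 (signs and duality).** *Let $A:L^{p_1}\to L^{p_2}$ be either $Q:L^p\to L^q$ or $S:L^{q'}\to L^{p'}$. Suppose that, for $A$, every nonnegative function with deficit $\delta\le\delta_0$ has distance at most $K\sqrt{\delta/\theta}$.*

*(a) The same holds for functions of arbitrary sign, with $K+2$ in place of $K$.*

*(b) The hypothesis holds for the adjoint $A^*$, with the same $\delta_0$ and with*
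$$K^*=\sqrt{\max\{p_2,p_2'\}}\,\Big(\sqrt\theta+K\big/\sqrt{\min\{p_1,p_1'\}}\Big).$$

*Proof.* In both cases $1/p_1-1/p_2=\theta$.

(a) Let $\|u\|_{p_1}=1$ and $\|Au\|_{p_2}=1-\delta$. We may assume $m=\|u_-\|_{p_1}^{p_1}\le\frac12$. Since $|Au|\le\max\{Au_+,Au_-\}$,
$$1-p_1\delta\le\|Au\|_{p_2}^{p_1}\le\big(m^{p_2/p_1}+(1-m)^{p_2/p_1}\big)^{p_1/p_2}\le1-2m(1-2^{-p_1\theta})\le1-mp_1\theta .$$
The third inequality is convexity in $m$. Thus $m\le\delta/\theta$. The deficit of $|u|$ is at most $\delta$, and the distances of $u$ and $|u|$ differ by at most $2\sqrt m$.

(b) Let $v\ge0$, $\|v\|_{p_2'}=1$ and $\|A^*v\|_{p_1'}=1-\delta$. Choose $u\ge0$ with $\|u\|_{p_1}=1$ and $\int v\,Au=1-\delta$. The deficit of $u$ is at most $\delta$. With $N=\max\{p_2,p_2'\}$, Lemma 3(a) gives
$$\|(Au)^{p_2/2}-v^{p_2'/2}\|_2^2\le N\delta,$$
$$\|(Au)^{p_2/2}-1\|_2^2\le N\Big(1-\int u\Big)\le\frac{N}{\min\{p_1,p_1'\}}\|u^{p_1/2}-1\|_2^2.$$
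Both bounds persist when the same Möbius transformation is applied to $u$ and $v$. Use the triangle inequality and take the infimum over these transformations. ∎

## 3. The harmonic case

### 3.1. A Hilbert space structure

Put $\varepsilon=\frac2{d-1}\in(0,1]$ and $s=2+\varepsilon=2q/p$, so that $s/\varepsilon=d$. For Lipschitz $f$ on $B$ let
$$\mathcal D(f)=\frac12\int(1-|x|^2)|\nabla f|^2d\nu,\qquad\mathcal E(f)=\|f\|_2^2+\varepsilon\mathcal D(f).$$

**Lemma 6.**

*(a) If $u$ is smooth and positive and $f=(Qu)^{p/2}$, then $\mathcal E(f)=\|u\|_p^p$ and $\|f\|_s^2=\|Qu\|_q^p$.*

*(b) Every Lipschitz $f$ satisfies $\|f\|_s^2\le\mathcal E(f)$.*

*(c) Every Lipschitz $f$ satisfies $\mathcal D(f)\ge2\|f\|_2^2-2(\int f)^2-\|\Pi_1f\|_2^2$, where $\Pi_1$ is the orthogonal projection onto $\operatorname{span}\{x_1,\dots,x_d\}$.*

*Proof.* (a) For $U=Qu$, Green's formula gives
$$\int u^pd\mu-\int U^pd\nu=\frac1{2d}\int(1-|x|^2)\,\Delta(U^p)\,d\nu.$$
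Since $U$ is harmonic, $\Delta(U^p)=\frac4{p'}|\nabla f|^2$. Finally $\frac2{dp'}=\frac\varepsilon2$. The second identity is immediate.

(b) We use the sharp Hardy–Sobolev inequality of Fabbri, Mancini and Sandeep [FMS] on $\mathbb R^{d-1}_z\times\mathbb R^2_y$. It states that
$$\int|\nabla F|^2\Big/\Big(\int\frac{|F|^s}{|y|}\Big)^{2/s}$$
is minimized over $\dot H^1(\mathbb R^{d+1})$ by $((1+|y|)^2+|z|^2)^{-(d-1)/2}$. For functions of $x=(z,|y|)\in\mathbb R^d_+$, this says that $F_0=|x+e_d|^{1-d}$ minimizes $\int x_d|\nabla F|^2dx\big/(\int|F|^sdx)^{2/s}$.

Direct differentiation gives $-\operatorname{div}(x_d\nabla F_0)=(d-1)F_0^{s-1}$. The standard conformal map $\Sigma:\mathbb R^d_+\to B$ satisfies $|\Sigma'|=2|x+e_d|^{-2}$ and $1-|\Sigma|^2=2x_d|\Sigma'|$. Put $\tilde f=f\circ\Sigma$ and $F=F_0\tilde f$. Then $F\in\dot H^1(\mathbb R^{d+1})$, and integration by parts gives
$$\int x_d|\nabla F|^2=\int x_dF_0^2|\nabla\tilde f|^2+(d-1)\int F_0^s\tilde f^2=2^{-d}|B|(d-1)\,\mathcal E(f).$$
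Also $\int|F|^s=2^{-d}|B|\,\|f\|_s^s$. So $f=1$ minimizes $\mathcal E(f)/\|f\|_s^2$.

(c) The operator $-\frac12\operatorname{div}((1-|x|^2)\nabla)$ is symmetric on polynomials and has quadratic form $\mathcal D$. Let $Y$ be a homogeneous harmonic polynomial of degree $\ell$. The operator multiplies $|x|^{2j}Y$ by $\ell+j(2j+2\ell+d)$, up to terms of lower degree. Hence its eigenvalues on polynomials are $0$ on constants, $1$ on linear functions, and at least $2$ otherwise. Polynomials are dense in $H^1(B)$. ∎

### 3.2. A pointwise inequality

Let $\mathbb E$ denote the average over $\tau\in[0,1]$ with density $2(1-\tau)$. Define
$$P(t)=(1+\varepsilon)\,\mathbb E|1+\tau t|^\varepsilon,\qquad M(t)=\frac{P(t)-1}\varepsilon .$$
Taylor's formula reads
$$|1+t|^s=1+st+\tfrac s2t^2P(t).\tag{6}$$
Bernoulli's inequality $|1+t|^s\ge1+\frac s2(2t+t^2)$ shows that $M\ge0$ on $\mathbb R$. On $[-1,\infty)$ the function $M$ is increasing and concave, with $M(0)=1$ and $M(t)\le1+(1+\varepsilon)t/3$.

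For $t\ge1$ we have $\frac{1+18\tau t}{1+\tau t}\ge\frac{1+18\tau}{1+\tau}$. Chebyshev's inequality for two increasing functions of $\tau$, followed by Jensen's inequality, gives
$$P(18t)\ge P(t)\,\mathbb E\Big(\frac{1+18\tau}{1+\tau}\Big)^{\varepsilon}\ge e^{1.45\,\varepsilon}P(t)\qquad(t\ge1).\tag{7}$$
Here we used
$$\mathbb E\log\frac{1+18\tau}{1+\tau}=\Big(\frac{19}{18}\Big)^2\log19-4\log2+\frac{17}{18}=1.452\ldots$$

**Lemma 7.** *For $t\ge-1$ let $h=\min\{t,1\}$, $w=(t-1)_+$ and $\gamma=\frac35h+w$. Then*
$$\gamma^2\Big(\frac2sM(30\gamma)-\frac1s\Big)+\frac{16}{25}(2h^2-w^2)\ge t^2M(t).$$

*Proof.* For $|t|\le1$ the left side is at least $t^2(1.1+0.24\,M(18t))$, because $2<s\le3$. This settles the case $t\le0$, where $M(t)\le1$.

Let $0\le t\le1$. By (7), $M(18)\ge2.45$, so concavity gives $M(18t)\ge1+1.45\,t$. Then $1.34+0.348\,t\ge1+\frac23t\ge M(t)$.

Let $t\ge1$. Then $t=\gamma+0.4$, $w=\gamma-0.6$ and $30\gamma\ge18t$. By (7) and $2/s\ge e^{-\varepsilon/2}$,
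$$\frac2sM(30\gamma)-\frac1s=\frac{\frac2sP(30\gamma)-1}\varepsilon\ge M(t)+0.95\,P(t)\ge M(t)+0.95(1+\varepsilon).$$
So the left side of the lemma minus the right side is at least
$$(1+\varepsilon)\Big[0.95\gamma^2-\tfrac13(0.8\gamma+0.16)(\gamma+0.4)\Big]-(0.8\gamma+0.16)+0.64\big(2-(\gamma-0.6)^2\big).$$
The square bracket is at least $0.68\gamma^2-0.16\gamma-0.022$, which is positive for $\gamma\ge0.6$. The whole expression is therefore at least $0.04\gamma^2-0.192\gamma+0.86$. This quadratic has negative discriminant, so it is positive. ∎

### 3.3. The local estimate

**Proposition 8.** *Let $f\ge0$ be Lipschitz, with $\|f\|_s=1$ and $\Pi_1f=0$. Put $\Lambda=\mathcal E(f)-1$ and $T=\mathcal E(f-1)$. If $T\le1/625$, then $T\le4d\Lambda$.*

*Proof.* Let $\phi=f-1$ and $X=-2\int\phi$. By (6),
$$X=\int\phi^2P(\phi)\ge\int\phi^2,\qquad T=X+\Lambda\ge X,\qquad\frac\Lambda\varepsilon=\mathcal D(\phi)-\int\phi^2M(\phi).$$
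Define $h,w,\gamma$ as in Lemma 7 with $t=\phi(x)$, and let $G=\mathcal E(\gamma)$. By the chain rule, $\frac9{25}T\le G\le T$ and
$$\mathcal D(\phi)=\mathcal D(\gamma)+\tfrac{16}{25}\mathcal D(h)=\tfrac2s\mathcal D(\gamma)+\tfrac1s\big(G-\|\gamma\|_2^2\big)+\tfrac{16}{25}\mathcal D(h).\tag{8}$$
Since $0\le w\le\phi^2/4$, we have $|\int h|\le\frac34X$ and $-0.3X\le\int\gamma\le0$. Since $\Pi_1h=-\Pi_1w$, Lemma 6(c) gives
$$\mathcal D(h)\ge\int(2h^2-w^2)-\tfrac98X^2.\tag{9}$$

Next we apply the Sobolev inequality to $1+30\gamma$. The number
$$y=\mathcal E(1+30\gamma)-1=60\int\gamma+900G$$
satisfies $-50G\le y\le900G$. We have $(1+y)^{s/2}\le1+\frac s2(y+\frac\varepsilon4y^2)$ for $y\ge0$. For $-1\le y\le0$ the same holds with $\frac\varepsilon2$ in place of $\frac\varepsilon4$, because $(1+y)^{\varepsilon/2}\le1+\frac\varepsilon2y$. In both cases Lemma 6(b) yields
$$\int|1+30\gamma|^s\le1+\tfrac s2\big(y+\tfrac\varepsilon4(900G)^2\big).$$
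By (6), this is
$$\mathcal D(\gamma)\ge\int\gamma^2M(30\gamma)-225G^2.\tag{10}$$

Insert (9) and (10) into (8), apply Lemma 7, and multiply by $s\le3$. We get
$$d\Lambda\ge G-450G^2-2.16\,T^2.$$
The right side is concave in $G\in[0.36T,T]$. Hence, for $T\le1/625$,
$$d\Lambda\ge T\min\{0.36-60.48\,T,\ 1-452.16\,T\}\ge T/4.\qquad∎$$

### 3.4. Proof of the lower bounds in Theorem 1

Normalize $u\ge0$ by $\|Qu\|_q=1$ and set
$$\Lambda(u)=\|u\|_p^p-1,\qquad T(u)=\|u\|_p^p+1-2\sup_\Psi\int(Q(u)_\Psi)^{p/2}d\nu.$$
With $f=(Qu)^{p/2}$ and $\eta=\Psi(0)$, a change of variables turns the last integral into $\int fg_\eta\,d\nu$, where
$$g_\eta(x)=\Big(\frac{1-|\eta|^2}{1-2\eta\cdot x+|\eta|^2|x|^2}\Big)^{(d+1)/2},\qquad\|g_\eta\|_{s'}=1.$$
Thus $T$ is continuous in $u\in L^p$, and $T(1)=0$. Jensen's inequality and (5) give $\operatorname{dist}(u)^2\le T(u)$.

As $|\eta|\to1$, the functions $g_\eta$ tend to $0$ pointwise, hence weakly in $L^{s'}$. So the supremum is attained. After a Möbius transformation it is attained at $\eta=0$, and differentiating there gives $\Pi_1f=0$. Lemma 6(a) and Proposition 8 now show that
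$$T(u)<1/625\quad\Longrightarrow\quad T(u)\le4d\Lambda(u).\tag{11}$$
This holds first for smooth positive $u$, and then for all $u\ge0$ by density.

Let $\delta\le\delta_0:=\theta/2600$. After renormalization, all elements of $\mathcal K_\delta$ satisfy
$$4d\Lambda\le4d\big((1-\delta)^{-p}-1\big)\le4.01\,\delta/\theta<1/625.$$
By (11), $T$ takes no value in $(4.01\,\delta/\theta,\,1/625)$ on $\mathcal K_\delta$. This set is connected and contains $1$. Hence $T\le4.01\,\delta/\theta$ on all of it.

So Lemma 5 applies to $Q$ with $K=2.01$. Since $q\theta\le\frac12$ and $q/p'\le\frac92$, it gives $K^*<5$. By part (a), for functions of any sign with deficit at most $\delta_0$,
$$\operatorname{dist}(u)^2\le49\,\delta(u)/\theta,\qquad\operatorname{dist}_*(v)^2\le49\,\delta_*(v)/\theta.\tag{12}$$

The left sides of (2) and (3) equal $1-(1-\delta)^r$, where $\delta$ is the relevant deficit and $r=p$ or $r=q'$ respectively. Note that $p\le4$ and $q'\ge6/5$.

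* Suppose $\delta\le\delta_0$. By (12) and Lemma 3(b), each infimum is at most $8\cdot49\,\delta/\theta\le1568\,d\delta$. The left sides are at least $\delta$.
* Suppose $\delta>\delta_0$. The left sides are at least $0.99\,r\delta_0$. This exceeds $3\cdot10^{-4}/d$ for $r=p$ and $1.1\cdot10^{-4}/d$ for $r=q'$. Taking $\lambda=0$ bounds the two infima by $2$ and $1$ respectively.

In both cases (2) and (3) hold with the constant $10^{-4}/d$. ∎

## 4. The general case

Fix $R>2$ and an admissible pair with $q\le R$. Then $q>2$ and $p-1>1/R$. Put
$$\sigma=q-p,\qquad g=\frac1{18R^2},$$
so that $\sigma/R^2\le\theta\le\sigma$. In this section, constants $c,C>0$ depend only on $R$.

### 4.1. A uniform spectral gap

Let $\lambda_\ell$ be the eigenvalue of $SQ$ on spherical harmonics of degree $\ell$.

**Lemma 9.** *We have $\lambda_1=\frac{p-1}{q-1}$, and $\lambda_\ell\le\bar\lambda:=\lambda_1(1-g\sigma)$ for all $\ell\ge2$.*

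*Proof.* Put $a=n/p$ and $a'=n/p'$, so that $a+a'=n$. Write $|x|=\tanh(\rho/2)$ and $z=\coth\rho$. The kernel of $W$ is $(\sinh\rho)^{-a'}(z-t)^{-a'}$, where $t=\omega\cdot x/|x|$.

Let $\langle\cdot\rangle$ be the average over $t\in(-1,1)$ with density proportional to $(z-t)^{-a'}(1-t^2)^{n/2-1}$. Let $G_\ell$ be the Gegenbauer polynomials of the $n$-sphere, normalized by $G_\ell(1)=1$. By the Funk–Hecke formula, $Q$ multiplies a spherical harmonic of degree $\ell$ by $m_\ell(\rho)=\langle G_\ell\rangle$. Hence $\lambda_\ell=\int m_\ell^2\,d\nu$.

*Step 1: a pointwise gap.* We use the standard identities
$$\begin{aligned}\big((1-t^2)^{n/2}G_\ell'\big)'&=-\ell(\ell+n-1)(1-t^2)^{n/2-1}G_\ell,\\(2\ell+n-1)\,tG_\ell&=(\ell+n-1)G_{\ell+1}+\ell G_{\ell-1},\\(2\ell+n-1)(1-t^2)G_\ell'&=\ell(\ell+n-1)(G_{\ell-1}-G_{\ell+1}).\end{aligned}$$
Integrating the derivative of $(z-t)^{1-a'}(1-t^2)^{n/2}G_\ell'$ over $(-1,1)$ gives, for $\ell\ge1$,
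$$(\ell-1+a')(m_{\ell-1}-m_\ell)=(\ell+a)(m_\ell-m_{\ell+1})+(2\ell+n-1)(z-1)m_\ell.\tag{13}$$
Also $m_0=1$ and $m_\ell\to0$. By (13) the sequence has no negative minimum, so $m_\ell\ge0$. If it increased at one step, (13) would make it increase at all later steps. Hence $1\ge m_1\ge m_2\ge\dots\ge0$.

Write $m=m_1$. The case $\ell=2$ of (13) gives $(n+1)(z-1)m_2\le(1+a')(m-m_2)$. Multiplying the case $\ell=1$ by $m_2$, we find
$$a'(1-m)m_2\le(n+2)(m-m_2).$$
As $n+2\le2n$, it follows that $(1-m)m\le(2p'+1)(m-m_2)\le3q(m-m_2)$. Therefore
$$m^2-m_2^2\ge m(m-m_2)\ge\frac{m^2(1-m^2)}{6q}.\tag{14}$$

*Step 2: integration in $\rho$.* Integrating the derivative of $(z-t)^{-a'}(1-t^2)^{n/2}$ gives $a'(z^2-1)\langle(z-t)^{-1}\rangle=a'z-am$. Differentiating $\varphi$ and $m$ in $\rho$ then yields
$$\varphi'=-am\varphi,\qquad m'=a'-nzm+am^2\le a'(1-m^2).$$
The radial density of $\nu$ is proportional to $\varpi=\varphi^q\sinh^n\rho$, which vanishes at $0$ and at $\infty$. It satisfies
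$$(m\varpi)'=\big(a'-(q-1)am^2\big)\varpi .$$
Integrating this identity gives $\lambda_1=\frac{a'}{(q-1)a}=\frac{p-1}{q-1}$. Integrating it against $1-m^2$ gives
$$a'\int(1-m^2)\Big(1-\frac{m^2}{\lambda_1}\Big)d\nu=2\int m^2m'\,d\nu\le2a'\int m^2(1-m^2)\,d\nu.$$
So $\int m^2(1-m^2)\,d\nu\ge\frac13\lambda_1(1-\lambda_1)$. Combine this with (14) and $1-\lambda_1\ge\sigma/q$. ∎

Let $\Pi$ be the orthogonal projection in $L^2(\nu)$ onto the span of $1,Q\omega_1,\dots,Q\omega_d$. Lemma 9 gives
$$\|Q\psi\|_2^2\le\bar\lambda\|\psi\|_2^2+\|\Pi Q\psi\|_2^2,\qquad\|\chi\|_2^2-\|S\chi\|_2^2\ge(1-\bar\lambda)\big(\|\chi\|_2^2-\|\Pi\chi\|_2^2\big).\tag{15}$$

We also interpolate (1) with the contractivity on $L^1$ or $L^\infty$, choosing the target space to be $L^2$. The interpolation weight of (1) is then at least $\frac12$. This gives
$$\|Q\psi\|_2\le\|\psi\|_r,\qquad\|S\chi\|_2^2\le\|\chi\|_{2/(1+\theta)}^2\le\nu(\chi\ne0)^\theta\,\|\chi\|_2^2,\tag{16}$$
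where $2/r=1+q'\theta\ge1+\theta$ and $r<p$.

### 4.2. The local estimate

**Proposition 10.** *There are $X_0,c>0$, depending only on $R$, with the following property. Let $u\ge0$, $\|Qu\|_q=1$ and $\int\omega\,u\,d\mu=0$. If $X:=1-\int u\,d\mu\le X_0$, then*
$$D:=\frac{\|u\|_p^p-1}p\ge c\sigma X.$$

*Proof.* Let $U=Qu$ and $\Phi_k(t)=(|t|^k-1)/k-(t-1)$. Then
$$\int\Phi_q(U)=X,\qquad\int\Phi_p(u)=D+X,\qquad\Pi(U-1)=-X.$$
On $\mathbb R$, the function $\Phi_q(t)$ is comparable to $(t-1)^2+|t-1|^q$, with constants depending only on $R$. We distinguish two cases according to a threshold $\sigma_0=\sigma_0(R)\in(0,1)$, which is chosen in the first.

**Case 1: $\sigma\le\sigma_0$.** Put $J[\Theta]=\int\Theta(u)\,d\mu-\int\Theta(U)\,d\nu$. By Jensen's inequality, $J[\Theta]\ge0$ for convex $\Theta$ on $[0,\infty)$. With $E=\Phi_q-\Phi_p$,
$$D=J[t^p/p]-\int E(U).\tag{17}$$
We split off convex pieces of $t^p/p$ and estimate each one. Fix a small $b\in(0,\frac14)$ and a large $L$. The constants $C$ below do not depend on them. Let
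$$\Omega=\{|U-1|>b+b^2\},\qquad N_1=\int_{\Omega^c}(U-1)^2,\qquad N_2=\int_\Omega(1+U^q).$$
Then $X\le C(N_1+N_2)$.

*The pieces.* For a compact interval $I$ and $t_0\in I$, define
$$H(t)=\max_{y\in I-t_0}\big(2y(t-t_0)-y^2\big).$$
The maximum is attained at $\chi(t)$, the point of $I-t_0$ nearest to $t-t_0$, and $H''=2\cdot1_I$. The function $S\chi(U)$ takes values in $I-t_0$. Using it as the competitor $y$ in $H(u)$ gives
$$J[H]\ge\|\chi(U)\|_2^2-\|S\chi(U)\|_2^2.\tag{18}$$
Let $H_0,\chi_0$ correspond to $I=[1-b,1+b]$ and $t_0=1$. Let $H_\pm,\chi_\pm$ correspond to the interval between $t_0=1\pm b$ and $1\pm(b+b^2)$.

Put $\Gamma=0$ on $[0,2]$, and for $t\ge2$ put
$$\Gamma(t)=\begin{cases}t-2,&p\ge2,\\ \big(t^p-2^p-p2^{p-1}(t-2)\big)^{1/p},&p<2.\end{cases}$$
The function $\Gamma$ is convex. For $p<2$ and $y=t/2$, this amounts to $(2-p)y^{p-1}+(p-1)y^{p-2}\ge1$, which is the weighted AM–GM inequality. Moreover $\Gamma^p$ is $C^1$, $(\Gamma^p)''\le(t^p)''$, and
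$$0\le t-\Gamma(t)\le C(1+t)^{1-1/R}.\tag{19}$$
For $p<2$ and $t\ge2$, (19) follows from $\Gamma/t\ge(\Gamma/t)^p\ge1-4t^{1-p}$.

Comparing second derivatives, we obtain
$$J[t^p/p]\ge k_b\,J[H_0+H_++H_-]+\tfrac1pJ[\Gamma^p],\qquad k_b=\tfrac{p-1}2(1-Cb).\tag{20}$$
We take $b$ so small that $k_b\ge1/(4R)$.

*The central piece.* Off $\Omega$ we have $|U-1-\chi_0(U)|\le b|U-1|$. Hence
$$\|\chi_0(U)\|_2^2\ge(1-b)^2N_1,\qquad\|\Pi\chi_0(U)\|_2^2\le2X^2+2b^2N_1+CN_2.$$
Also $(p-1)(1-\bar\lambda)=\sigma\lambda_1(1+g(p-1))$ and $1-\sigma_0\le\lambda_1\le1$. By (18) and (15),
$$k_bJ[H_0]\ge\tfrac\sigma2(1-Cb)(1-\sigma_0)(1+g/R)N_1-C\sigma(N_2+X^2).\tag{21}$$

*The two thin pieces.* The functions $\chi_\pm(U)$ are supported on a set of measure at most $CX_0/b^2$. The sum of their squares equals $b^4$ on $\Omega$. By (18) and (16),
$$k_bJ[H_++H_-]\ge\frac{k_bb^4}2\min\Big\{1,\ \theta\log\frac{b^2}{CX_0}\Big\}\nu(\Omega)\ge L\sigma\,\nu(\Omega),\tag{22}$$
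provided $\sigma_0$ and $X_0$ are small in terms of $R,b,L$.

*Large values.* By convexity $\Gamma(U)\le Q\Gamma(u)$, so (1) gives $\|\Gamma(u)\|_p\ge\eta:=\|\Gamma(U)\|_q$. We have $\eta^q\le CX$ and $\eta^p\ge\eta^q(1+\sigma\log(1/\eta))$. Write $F(t)=t^q-t^p$. If $X_0$ is small in terms of $R,L$, then
$$\tfrac1pJ[\Gamma^p]\ge\tfrac1p\int F(\Gamma(U))+L\sigma\int\Gamma(U)^q.\tag{23}$$

*The term $E$.* Since $E'(t)=t^{p-1}(t^\sigma-1)$, off $\Omega$ we have $E(U)\le\frac\sigma2(1+Cb)(U-1)^2$. There also $\Gamma(U)=0$.

On $\Omega$ we use $E(t)=F(t)/p+\theta(1-t^q)$. For $0<y\le t$,
$$F'(y)=\int_p^qy^{k-1}(1+k\log y)\,dk\le C\sigma(1+t)^{q-1}\log(2+t).$$
Together with (19), this gives $F(t)-F(\Gamma(t))\le C\sigma(1+t^q)$. Therefore
$$\int E(U)-\tfrac1p\int F(\Gamma(U))\le\tfrac\sigma2(1+Cb)N_1+C\sigma N_2.\tag{24}$$

*Conclusion.* By (19), $N_2\le C\big(\nu(\Omega)+\int\Gamma(U)^q\big)$. Combining (17) with (20)–(24),
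$$\frac D\sigma\ge\frac12\Big[(1-Cb)(1-\sigma_0)\Big(1+\frac gR\Big)-1-Cb\Big]N_1+\Big(\frac LC-C\Big)N_2-CX^2.$$
Choose $b$ small, then $L$ large, then $\sigma_0$ and $X_0$ small. We get $D/\sigma\ge cX-CX^2\ge cX/2$.

**Case 2: $\sigma\ge\sigma_0$.** We may assume $D\le X$. Take a new small $b$, and let $C_b$ denote constants depending on $R$ and $b$. Write $u-1=h+w$ with $h=(u-1)1_{\{|u-1|\le b\}}$. From $\int\Phi_p(u)=D+X$ we get
$$\tfrac{p-1}2(1-Cb)\|h\|_2^2\le D+X,\qquad\|w\|_p^p\le C_bX.$$
For the exponent $r<p$ in (16) we have $|w|^r\le b^{r-p}|w|^p$. Since also $q/p\ge1+\theta$, (1) and (16) give
$$\|Qw\|_2^2+\|Qw\|_q^q\le C_bX^{1+\theta}.$$
As $\Pi Qh=-X-\Pi Qw$, (15) yields $\|Qh\|_2^2\le\bar\lambda\|h\|_2^2+C_bX^{1+\theta}$. By convexity of $\Phi_q$ and the bound $|Qh|\le b$,
$$\begin{aligned}X&\le(1-b)\int\Phi_q\Big(1+\frac{Qh}{1-b}\Big)+b\int\Phi_q\Big(1+\frac{Qw}b\Big)\\&\le\tfrac{q-1}2(1+Cb)\|Qh\|_2^2+C_bX^{1+\theta}\\&\le(1+Cb)(1-g\sigma_0)(D+X)+C_bX^{1+\theta}.\end{aligned}$$
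Here $\theta\ge\sigma_0/R^2$. Choosing first $b$ and then $X_0$ small gives $D\ge g\sigma_0X/4\ge c\sigma X$. ∎

### 4.3. Proof of the lower bounds in Theorem 2

Normalize $u\ge0$ by $\|Qu\|_q=1$ and put
$$X(u)=1-\sup_BWu=1-\sup_\Psi\int(u)_\Psi\,d\mu.$$
For each $x$, the kernel of $W$ is a unit vector in $L^{p'}$, and it tends weakly to $0$ as $|x|\to1$. Hence $X$ is continuous, $X(1)=0$, and the supremum is attained. Move the maximum point to the origin. Then $\nabla Wu(0)=0$, which means $\int\omega\,u\,d\mu=0$.

If $\delta(u)\le\delta\le\frac12$, then $D\le C\delta$. So Proposition 10 shows that $X$ takes no value in $(C_1\delta/\theta,X_0)$ on $\mathcal K_\delta$, where $C_1=C_1(R)$. Let $\delta_0=c_1\theta$, with $c_1=\min\{\frac12,X_0/(2C_1)\}$. For $\delta\le\delta_0$ that interval is nonempty, and Lemma 4 gives $X\le C_1\delta/\theta$ on all of $\mathcal K_\delta$. By (5) and Lemma 3(a),
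$$\operatorname{dist}(u)^2\le R\int\Phi_p(u)=R(D+X)\le C\delta/\theta.$$

Lemma 5 extends this bound to functions of any sign, and to the operator $S$, for deficits at most $\delta_0$. For larger deficits, (4) holds with the constant $c_1\theta/2$, because the distances are at most $\sqrt2$. ∎

## 5. The upper bounds

We treat both operators at once. Let $r=p$ for $Q$ and $r=q'$ for $S$. A *bubble* is a function $(1)_\Psi$, respectively $[1]_\Psi$, and its *center* is $\Psi^{-1}(0)$. Bubbles are positive optimizers of unit $L^r$ norm.

Suppose the hyperbolic distance between the centers of bubbles $A_j$ and $B_j$ tends to infinity. Then they are *asymptotically disjoint*: there are sets $E_j$ with
$$\|A_j1_{E_j^c}\|_r+\|B_j1_{E_j}\|_r\to0.$$
Indeed, by invariance we may assume $B_j=1$, and then $A_j\to0$ in measure.

Let $f_j=A_j+B_j$. Then $\|f_j\|_r^r\to2$. Since $(x+y)^k\ge x^k+y^k$ for $x,y\ge0$ and $k\ge1$, the deficit of $f_j$ is at most $1-2^{-\theta}+o(1)$.

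Apply an arbitrary sequence of Möbius transformations to $f_j$. After passing to a subsequence and relabeling, the center of $A_j$ tends to the boundary. So $A_j$ is asymptotically disjoint from both $1$ and $B_j$. It follows that $\int f_j^{r/2}\le1+o(1)$, and the squared distance of $f_j$ is at least $2-\sqrt2-o(1)$. Hence
$$\kappa,\ \kappa_*\le\frac{1-2^{-\theta}}{2-\sqrt2}\le\frac{\theta\log2}{2-\sqrt2}<\frac65\,\theta.$$

For any bounded sequence $\lambda_j$, the same disjointness gives
$$\|1-\lambda_jf_j\|_r^r=\|1-\lambda_jB_j\|_r^r+|\lambda_j|^r+o(1)\ge\big|1-|\lambda_j|\big|^r+|\lambda_j|^r+o(1)\ge2^{1-r}+o(1).$$
Only bounded $\lambda_j$ matter for the infima in (2) and (3). The left sides there are at most $r\theta\log2+o(1)$. In the harmonic case we conclude that
$$c_d\le\frac{2^{p-1}\log2}d<\frac6d,\qquad c_d^*\le2^{2/q}q'\theta\log2<\frac2d.$$
This completes the proofs of Theorems 1 and 2. ∎
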